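\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\Stab}{\operatorname{Stab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Recurrence and ergodicity for twisted planar walks]{Recurrence and Ergodicity for Twisted Planar Walks over General Ergodic Systems}
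\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar walk whose steps form a square-integrable stationary sequence, the $k$-th step being rotated by $k$ times a fixed angle. We prove that for almost every angle the walk is \emph{recurrent}, whatever the dependence between the steps. This was known for $\alpha$-mixing sequences, for sequences with singular spectrum, and in the presence of a central limit theorem. We also prove that, over any ergodic system and for almost every angle, the associated extension by the group of motions of the plane is either measurably trivial or \emph{ergodic}.
\end{abstract}

\maketitle

\section{Introduction}

The recurrence of a walk with stationary steps depends strongly on the dimension. On the line, an ergodic walk with integrable steps is recurrent exactly when its steps have mean zero \cite{At}. In dimension three and higher, even independent steps usually give a transient walk. The plane is the \emph{critical} case. There a central limit theorem implies recurrence, by a theorem of Conze \cite{Co} and Schmidt \cite{S2}. Growth at the diffusive rate $\sqrt n$ does not, as an example of Dekking shows (see \cite{De,S3}).

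\emph{Ergodicity} of the skew product defined by the walk is a finer question. A recurrent walk may be a coboundary, it may be ergodic, or it may be neither. For \emph{non-regular} cocycles, no reduction to a closed subgroup restores ergodicity \cite{S1}. In the plane, positive results on either question usually rest on limit theorems or on the arithmetic of a particular system.

In this paper we show that both difficulties disappear, for \emph{every} ergodic system, once the steps are twisted by a typical rotation. The twist introduces a \emph{parabolic} direction into the dynamics, and shearing in that direction takes the place of a limit theorem.

\subsection{Twisted walks and Euclidean extensions}
Let $\T=\R/\Z$ and $e(t)=e^{2\pi i t}$. The \emph{twisted walk} of a complex stationary sequence $(\xi_k)_{k\in\Z}$ with angle $\theta\in\T$ is
\begin{equation}\label{eq:walk}
\sum_{k=0}^{n-1}e(k\theta)\,\xi_k,\qquad n\ge1 .
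\end{equation}
These are the Fourier sums of the sequence. They are also the partial sums, on the unit circle, of the power series $\sum\xi_kz^k$.

More generally, let $\sigma$ be an invertible ergodic measure-preserving map of a standard probability space $(\Omega,\mu)$, and let $\psi\colon\Omega\to\T$ and $f\colon\Omega\to\C$ be measurable. For $\theta\in\T$ define
\begin{equation}\label{eq:F}
F_\theta(\omega,y,z)=\big(\sigma\omega,\ y+\theta+\psi(\omega),\ z+e(y)f(\omega)\big),\qquad(\omega,y,z)\in\Omega\times\T\times\C .
\end{equation}
This map preserves the infinite measure $\mu\times\mathrm dy\times\mathrm dz$. It describes a walker with position $z$ and heading $y$, who steps by $f(\omega)$ in its own frame and then turns by $\theta+\psi(\omega)$. The map $F_0$ is the general extension of $\sigma$ by the group $\mathrm{SE}(2)$ of orientation-preserving isometries of the plane (see \cite{NMA}). The walk \eqref{eq:walk} corresponds to $\psi=0$ and $\xi_k=f\circ\sigma^k$.

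We call $F_\theta$ \emph{measurably trivial} if there is a measurable $u\colon\Omega\to\C$ such that
\begin{equation}\label{eq:trivial}
f=u-e(\theta+\psi)\,u\circ\sigma\qquad\text{almost everywhere}.
\end{equation}
Then the function $z+e(y)u(\omega)$ is invariant, so $F_\theta$ is not ergodic.

\subsection{Previous results on twisted walks}
The closest earlier work is by Hab\"ock \cite{Ha}, who traces the model to work of Petersen on sofic shifts. He adapted Schmidt's recurrence criterion to $\mathrm{SE}(2)$. He deduced that, for square-integrable steps, the walk \eqref{eq:walk} is recurrent for almost every $\theta$ in two opposite situations: when $(\xi_k)$ is $\alpha$-mixing, and when it is ergodic with singular spectral measure.

Central limit theorems for almost every $\theta$ were proved by Peligrad and Wu \cite{PW} for regular sequences, and were studied further by Cohen and Conze \cite{CC}. By the criterion, they give recurrence whenever they apply.

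These results leave open the case of a general square-integrable sequence. They say nothing in general about systems of zero entropy with a Lebesgue component in the spectrum, such as horocycle maps, nilrotations and the Rudin--Shapiro shift. For such systems the walk can be diffusive without being Gaussian, which is the regime of Dekking's example.

Ergodicity has been studied for particular systems. For instance, Fayad \cite{Fa}, following Forrest \cite{Fo}, treated an extension of this type over circle rotations that satisfy an arithmetic condition. We know of no earlier result on ergodicity that holds over an arbitrary base.

\subsection{Main results}
Our main theorem makes no assumption on $\sigma$ beyond ergodicity, and none on $\psi$.

\begin{theorem}\label{thm:main}
Let $f\in L^2(\Omega,\mu)$. For Lebesgue almost every $\theta\in\T$, the extension $F_\theta$ is \emph{conservative}, and it is either \emph{measurably trivial} or \emph{ergodic}.
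\end{theorem}

The hypothesis $f\in L^2$ cannot be replaced by $f\in L^p$ for any $p<2$. Indeed, independent isotropic stable steps of index in $(p,2)$ give a transient walk for every $\theta$. Exceptional angles also occur: if $\psi=0$ and $f\circ\sigma=e(-\theta)f\ne0$, the walk moves along a line at constant speed. The second half of the theorem needs only $f\in L^1$, at the angles where $F_\theta$ is conservative (Proposition~\ref{prop:dichotomy}).

For stationary sequences the theorem gives the following.

\begin{corollary}\label{cor:walk}
Let $(\xi_k)$ be any stationary sequence with $\EE|\xi_0|^2<\infty$. For almost every $\theta$,
\[
\liminf_{n\to\infty}\Big|\sum_{k=0}^{n-1}e(k\theta)\xi_k\Big|=0\qquad\text{almost surely}.
\]
If $\xi_k=f\circ\sigma^k$ is ergodic, then for almost every $\theta$ either $f=u-e(\theta)u\circ\sigma$ for a measurable $u$, or the sums \eqref{eq:walk} are almost surely dense in $\C$.
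\end{corollary}

The trivial case can often be excluded by a moment bound. Let $d_f(\theta)$ be the limit of $\frac1n\int|\sum_{k<n}e(k\theta)f\circ\sigma^k|^2\dd\mu$. These quantities are Fej\'er means of the spectral measure of $f$. The limit therefore exists almost everywhere and, up to the sign convention for $\theta$, it is the density of the absolutely continuous part of that measure.

\begin{corollary}\label{cor:criterion}
Let $\psi=0$ and $f\in L^2$. Suppose that along some sequence $n\to\infty$ the functions $\frac1n|\sum_{k<n}e(k\theta)f\circ\sigma^k|^2$ are uniformly integrable on $\Omega\times\T$. Then $F_\theta$ is ergodic for almost every $\theta$ with $d_f(\theta)>0$.
\end{corollary}

For example, the coordinate function of the Rudin--Shapiro shift has $d_f=1$, and its twisted sums are uniformly $O(\sqrt n)$ (see \cite{Qu}). So this system of zero entropy has an ergodic extension $F_\theta$ for almost every $\theta$.

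\subsection{Open problems}
Our arguments are not quantitative, and they leave three natural questions unanswered.

\smallskip
\noindent{\it Problem 1}: For bounded $f$, how large can the Hausdorff dimension of the set of exceptional angles in Theorem~\ref{thm:main} be?

\smallskip
\noindent{\it Problem 2}: Describe the trivial angles for smooth observables of a horocycle map.

\smallskip
\noindent{\it Problem 3}: Are the twisted sums of the Rudin--Shapiro sequence itself, rather than of a typical point of its orbit closure, dense for almost every angle?

\subsection{Strategy of the proof}
The starting point is the method by which Avila, Forni, Ravotti and Ulcigrai \cite{AFRU} proved that time-changes of nilflows in a dense class are trivial or mixing. They work with a \emph{Heisenberg triple} $[X,Y]=Z$ and push short transversal arcs by the flow. An arc in direction $Y$ \emph{wraps in the fibers} of $Z$ at linear speed. In addition, the ergodic integrals of a function that is not a coboundary grow in measure, and this growth produces shearing.

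If $\theta$ is regarded as a coordinate, the same structure is present over any base $\sigma$. Translation in $\theta$ plays the role of $Y$, and translation in the heading $y$ plays the role of $Z$. After $n$ steps, an arc of angles of length $a/n$ has wrapped $a$ times around the fiber. We use this fact in two ways.

For \emph{recurrence}, we suppose that the walk is transient for a set of angles of positive measure and rescale it diffusively. Rescaling a transient walk to bound its occupation density is the idea of \cite{S2,Co}. Averaging over logarithmic scales, in the manner of \cite{Fu}, gives a self-similar random curve. We show that this curve fills the plane with exactly constant density. Moving along an arc of angles deforms the curve analytically and preserves that density. A continuation argument in the spirit of Holmgren's theorem then shows that no deformed curve returns to the origin. On the other hand, wrapping in the fibers produces a non-zero winding number, which forces such a return.

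For \emph{ergodicity}, we compare nearby orbits on a Lusin set, as in Ratner's work \cite{Ra}. If $F_\theta$ is not ergodic, an arc of angles cannot be sheared gradually in the plane at a return time of the walk. Returns must therefore be \emph{flat}: their first few derivatives in $\theta$ are small. In \cite{AFRU}, shearing is controlled by trigonometric polynomials of bounded degree. Here the degree is $n$, and flat returns cannot be excluded one at a time. We show instead that flatness confines the walk to very few places, so that distant stretches of it visit the same places with the same frequencies. This yields several simultaneous returns. Their derivatives differ by an ergodic sum, which grows in measure unless $F_\theta$ is trivial.

\subsection{Structure of the paper}
Section~\ref{sec:background} fixes the notation and states three lemmas on analytic functions. In Section~\ref{sec:limits} we construct the scaling limit of a transient walk, and in Section~\ref{sec:recurrence} we show that it cannot exist. Section~\ref{sec:tools} contains the results on flat returns. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}. The lemmas on analytic functions are proved in the two appendices.

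\section{Background}\label{sec:background}

We write $|E|$ for Lebesgue measure on $\R$, $\T$ or $\C$, and $B(r)$ for the open disc of radius $r$ about $0$. Constants $C$ may change from line to line.

\subsection{Basic definitions: cocycles, recurrence, coboundaries}\label{sec:basic}
Let $M=\Omega\times\T\times\T$, with points $x=(\omega,\theta,y)$ and measure $m=\mu\times\mathrm d\theta\times\mathrm dy$. Set
\[
Tx=(\sigma\omega,\theta,y+\theta+\psi(\omega)),\qquad\varphi(x)=e(y)f(\omega),\qquad\varphi_k=\varphi\circ T^k .
\]
Define $S_n$ for $n\in\Z$ by $S_0=0$ and $S_{n+1}=S_n+\varphi_n$, and put $S_{s,t}=S_t-S_s=S_{t-s}\circ T^s$. The skew product $F(x,z)=(Tx,z+\varphi(x))$ restricts to $F_\theta$ on the fiber over $\theta$. We write $T_\theta$ and $m_\theta$ for the map and the probability measure on the corresponding fiber of $M$.

The translations $Y_\delta x=(\omega,\theta+\delta,y)$ and $Z_tx=(\omega,\theta,y+t)$ satisfy
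\begin{equation}\label{eq:heis}
TZ_t=Z_tT,\qquad T^nY_\delta=Z_{n\delta}Y_\delta T^n,\qquad\varphi_k\circ Y_\delta=e(k\delta)\varphi_k .
\end{equation}
For fixed $(\omega,y)$ we have
\begin{equation}\label{eq:coeff}
\varphi_k=c_k\,e(k\theta),\qquad\text{with $c_k$ independent of $\theta$ and }|c_k|=|f(\sigma^k\omega)| .
\end{equation}

The map $T_\theta$ is ergodic for all but countably many $\theta$. Indeed, Fourier expansion in $y$ shows that if it is not ergodic, then $e(l(\theta+\psi))\,g\circ\sigma=g$ for some $l\ne0$ and some unimodular $g$. If $\theta$ and $\theta'$ have this property for the same $l$, then $e(l(\theta-\theta'))$ is an eigenvalue of $\sigma$.

When $T_\theta$ is ergodic, exactly one of the following holds (see \cite{S1} or \cite[\S8.1]{Aa}):
\begin{itemize}
\item $F_\theta$ is conservative, and $\liminf_{n\to+\infty}|S_n|=0$ for $m_\theta$-almost every point;
\item $F_\theta$ is totally dissipative, and $\#\{n\in\Z:|S_n|\le1\}<\infty$ for $m_\theta$-almost every point.
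\end{itemize}
Given a measurable set $\Theta\subset\T$ with $|\Theta|>0$, we write $\PP$ for $m$ conditioned on $\{\theta\in\Theta\}$, and $\EE$ for the expectation. The measure $\PP$ is $T$-invariant, and $\PP\le m/|\Theta|$.

The next lemma is a standard statement of Gottschalk--Hedlund type. A version for nilflows is used in \cite{AFRU}.

\begin{lemma}[Growth in Ces\`aro averages]\label{lem:GH}
If $F_\theta$ is not measurably trivial, then for every $R>0$,
\begin{equation}\label{eq:GH}
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}m_\theta\{|S_k|\le R\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The map $A(\omega,z)=(\sigma\omega,\,e(-\theta-\psi(\omega))(z+f(\omega)))$ preserves $\mu\times\mathrm dz$. The second coordinate of $A^k(\omega,z)$ has modulus $|z+S_k(\omega,\theta,0)|$. So the indicator $\chi$ of $\Omega\times B(2R)$ satisfies
\[
\langle\chi\circ A^k,\chi\rangle\ge\pi R^2\,m_\theta\{|S_k|\le R\}.
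\]
If \eqref{eq:GH} fails, the mean ergodic theorem gives a non-zero $A$-invariant function in $L^2$. Hence there is an invariant set $E$ of finite positive measure. By ergodicity its sections $E_\omega$ have the same finite positive area.

The function $w\mapsto\int_{E_\omega}(|z-w|-|z|)\dd z$ is strictly convex and tends to infinity. Its unique minimizer $c(\omega)$ is measurable in $\omega$, and it is equivariant under isometries of the section. Thus $c\circ\sigma=e(-\theta-\psi)(c+f)$, and $u=-c$ solves \eqref{eq:trivial}.
\end{proof}

\subsection{Preliminaries on analytic functions}
We use three classical inequalities. The Carleson--Hunt inequality \cite{Hu} states that
\[
\int_\T\max_{n\le N}\Big|\sum_{k=0}^{n-1}c_ke(k\theta)\Big|^2\dd\theta\le C\sum_{k=0}^{N-1}|c_k|^2 ,
\]
with $C$ absolute. For a polynomial $p$ of degree at most $N$, an interval $I$ and a set $E\subset I$ of positive measure, the inequalities of Markov and Remez \cite{BE} state that
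\[
\sup_I|p'|\le\frac{2N^2}{|I|}\sup_I|p|,\qquad\sup_I|p|\le\Big(\frac{4|I|}{|E|}\Big)^N\sup_E|p| .
\]
The following lemmas are proved in the appendices.

\begin{lemma}[Propagation of smallness]\label{lem:small}
Let $g$ be an entire function with $|g(a)|\le H$ for $|a|\le100\delta$. Suppose that $|g|\le\eta$ on a set $E\subset[0,\delta]$ with $|E|\ge\delta/2$. Then $\sup_{[0,\delta]}|g|\le8^N\eta+10^{-N}H$ for every integer $N\ge0$.
\end{lemma}

\begin{lemma}[Crossing an annulus]\label{lem:annulus}
Let $N\ge1$ and $0<r_0\le1/2$. Let $g$ be an entire function with $g(0)=0$ and $|g|\le H$ on the unit disc, where $H\ge1$. Suppose that
\[
\big|\{a\in[0,r]:\tfrac12\le|g(a)|\le1\}\big|\le\frac r{7N^2}\qquad\text{for all }0<r\le r_0 .
\]
Then $|g^{(j)}(0)|\le CH^{j/N}$ for $1\le j\le N$, where $C$ depends only on $N$ and $r_0$.
\end{lemma}

\begin{lemma}[Typical growth of polynomials]\label{lem:typical}
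For every $\eps>0$ there is $\Gamma\ge1$ such that, for every $n\ge1$ and every $p(\theta)=\sum_{k=0}^{n-1}c_ke(k\theta)$,
\[
\Big|\Big\{\theta\in\T:\sup_{\delta\in\C,\ |\delta|\le2/n}|p(\theta+\delta)|>\Gamma|p(\theta)|\Big\}\Big|\le\eps .
\]
\end{lemma}

\section{Scaling limits of transient walks}\label{sec:limits}

In \S\ref{sec:laws} we define a class of random curves. In \S\ref{sec:construction} we show that transience for a set of angles of positive measure produces a curve in this class.

\subsection{Admissible laws}\label{sec:laws}
Let $\mathscr C$ be the space of continuous maps $X\colon\R\to\C$ with $X(0)=0$, with the topology of locally uniform convergence. For a smooth function $w$, we define $\int w\dd X$ over a bounded interval by integration by parts. For $h,a\in\R$ and $\lambda>0$ set
\[
(\Sigma_hX)(t)=X(t+h)-X(h),\qquad(D_\lambda X)(t)=\lambda^{-1/2}X(\lambda t),
\]
\[
(W_aX)(t)=X_a(t)=\int_0^te(au)\dd X(u)=e(at)X(t)-2\pi ia\int_0^te(au)X(u)\dd u .
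\]
The maps $W_a$ form a continuous flow on $\mathscr C$, which describes motion along an arc of angles. They satisfy
\begin{equation}\label{eq:WD}
W_aD_\lambda=D_\lambda W_{a/\lambda}.
\end{equation}

\begin{definition}[Admissible law]
A Borel probability measure $\bP$ on $\mathscr C$, with expectation $\bE$, is \emph{admissible} if:
\begin{enumerate}
\item[(L1)] $\bP$ is invariant under all the maps $\Sigma_h$, $D_\lambda$ and $W_a$;
\item[(L2)] $\bE\sup_{[0,1]}|X|^2<\infty$;
\item[(L3)] there is $\kappa<\infty$ such that, almost surely, $|X^{-1}(E)|\le\kappa|E|$ for all Borel $E\subset\C$.
\end{enumerate}
\end{definition}

\subsection{Construction of the limit}\label{sec:construction}

\begin{proposition}[Limit of a transient walk]\label{prop:limit}
Let $f\in L^2$. If $F_\theta$ fails to be conservative for a set of $\theta$ of positive measure, then an admissible law exists.
\end{proposition}

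\begin{proof}
For $L\in\N$ let $A$ be the set of $x$ with $\#\{n\in\Z:|S_n(x)|\le1\}\le L$. By \S\ref{sec:basic}, we can choose $L$ and a set $\Theta$ of positive measure so that, for $\theta\in\Theta$, the map $T_\theta$ is ergodic and $m_\theta(A)\ge1/2$. By the definition of $A$, for every $x$ and every square $Q$ of side $1/2$,
\begin{equation}\label{eq:square}
\#\{k\in\Z:T^kx\in A,\ S_k(x)\in Q\}\le L .
\end{equation}

\smallskip
\noindent{\it Moment bounds.}
For $\lambda\ge1$ define $X^\lambda(t)=\lambda^{-1/2}\int_0^{\lambda t}\varphi_{\lfloor u\rfloor}\dd u$. Apply Parseval's identity and the Carleson--Hunt inequality in $\theta$, using \eqref{eq:coeff} and $\PP\le m/|\Theta|$. For every bounded measurable $w$ of compact support we obtain
\begin{equation}\label{eq:moments}
\EE\Big|\int w\dd X^\lambda\Big|^2\le C\|w\|_2^2,\qquad\EE\sup_{[0,1]}|X^\lambda|^2\le C,
\end{equation}
with $C$ independent of $\lambda$. In particular,
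\begin{equation}\label{eq:holder}
\EE|X^\lambda(t)-X^\lambda(s)|^2\le C|t-s| .
\end{equation}

Now let $\lambda$ be random and independent of $x$, with $\log\lambda$ uniform on $[J,2J]$. Along some sequence $J\to\infty$, the finite-dimensional distributions of $X^\lambda$ converge at rational times, and hence by \eqref{eq:holder} at all times. Let $X$ be a process with the limiting distributions. It satisfies \eqref{eq:holder} and $\bE\sup_{[0,1]\cap\Q}|X|^2\le C$.

\smallskip
\noindent{\it Shifts and dilations.}
We have $D_\nu X^\lambda=X^{\nu\lambda}$, and the laws of $\lambda$ and $\nu\lambda$ differ by $O_\nu(1/J)$ in total variation. Also $\Sigma_{k/\lambda}X^\lambda=X^\lambda\circ T^k$ for $k\in\Z$, and any $h$ is within $1/\lambda$ of such a point $k/\lambda$. Together with \eqref{eq:holder}, this shows that the distributions of $X$ are invariant under $D_\nu$ and $\Sigma_h$.

\smallskip
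\noindent{\it Continuity.}
Let $O$ be the oscillation of $X$ on $[0,1]\cap\Q$, so that $\bE O^2<\infty$. The oscillation on $[j/n,(j+1)/n]\cap\Q$ has the law of $O/\sqrt n$. For $R\in\N$, the probability that it exceeds $\eps$ for some $|j|\le Rn$ is at most
\[
(2Rn+1)\,\bP(O>\eps\sqrt n),
\]
which tends to $0$. Thus $X$ is almost surely uniformly continuous on bounded subsets of $\Q$. By \eqref{eq:holder}, its continuous extension is a version of $X$. We take $\bP$ to be its law. It satisfies (L2).

Let $I$ be a bounded interval and $\chi$ a Lipschitz function on $\C$. By \eqref{eq:holder}, the integrals $\int_Ie(au)X^\lambda(u)\dd u$ and $\int_I\chi(X^\lambda(u))\dd u$ are approximated in $L^1$ by their Riemann sums, uniformly in $\lambda$. They therefore converge in law to the corresponding integrals of $X$, jointly with the finite-dimensional distributions.

\smallskip
\noindent{\it Invariance along arcs of angles.}
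By \eqref{eq:heis},
\[
X^\lambda(t)\circ Y_{a/\lambda}=\int_0^te\big(a\lfloor\lambda u\rfloor/\lambda\big)\dd X^\lambda(u).
\]
By \eqref{eq:moments}, this differs from $(W_aX^\lambda)(t)$ by $O(|a|\,|t|^{1/2}/\lambda)$ in $L^2(\PP)$. Moreover $(Y_{a/\lambda})_*\PP\to\PP$ in total variation, because translation is continuous in $L^1(\T)$. So $\bP$ is $W_a$-invariant, and (L1) holds.

\smallskip
\noindent{\it Occupation bound.}
Fix $R>0$ and a Lipschitz function $\chi\ge0$ of compact support. Tile $\C$ by squares of side $1/2$ and apply \eqref{eq:square}. Uniformly in $x$, as $\lambda\to\infty$,
\begin{equation}\label{eq:count}
\frac1\lambda\sum_{k\in\Z}\one_A(T^kx)\,\chi(S_k/\sqrt\lambda)\le4L\int\chi+o(1).
\end{equation}
Divide $\Z$ into blocks of $\ell$ consecutive integers. Call a block \emph{good} if at least $\ell/3$ of its elements $k$ satisfy $T^kx\in A$. By the ergodic theorem, the probability $\eps_\ell$ that a given block is not good tends to $0$ as $\ell\to\infty$. On the real interval of length $\ell$ corresponding to a block, the expected oscillation of $u\mapsto\chi(X^\lambda(u/\lambda))$ is $O(\ell/\sqrt\lambda)$.

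Hence, for $\lambda\ge\ell$, the integral $\int_{-R}^R\chi(X^\lambda(t))\dd t$ is at most three times the left side of \eqref{eq:count}, plus a non-negative error of expectation $O_{\chi,R}(\eps_\ell+\ell/\sqrt\lambda)$. Let $J\to\infty$ and then $\ell\to\infty$. We get $\int_{-R}^R\chi(X(t))\dd t\le12L\int\chi$ almost surely. Using countably many $R$ and $\chi$, we obtain (L3) with $\kappa=12L$.
\end{proof}

\section{Recurrence via wrapping in the fibers}\label{sec:recurrence}

This section proves the following statement.

\begin{proposition}\label{prop:nolaw}
There is no admissible law.
\end{proposition}

Suppose that $\bP$ is admissible. In \S\ref{sec:filling} we show that the curve fills the plane uniformly. In \S\ref{sec:noreturn} we deduce that none of the curves $X_a$ returns to the origin. In \S\ref{sec:winding} a computation of winding numbers gives a contradiction.

\subsection{Uniform filling of the plane}\label{sec:filling}

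\begin{lemma}[Space filling]\label{lem:filling}
The following hold.
\begin{enumerate}
\item[(i)] $\bE|X(1)|^{-2}\le\pi\kappa$.
\item[(ii)] Almost surely, $|X(t)|\to\infty$ as $|t|\to\infty$.
\item[(iii)] There is a random $\rho\in(0,\kappa]$ such that, for each $a$, almost surely $|X_a^{-1}(E)|=\rho|E|$ for all Borel $E\subset\C$.
\item[(iv)] Almost surely, $|X_a^{-1}(E)|\le\rho|E|$ for all $a\in\R$ and all Borel $E\subset\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By dilation invariance and (L3),
\[
\bE|X(1)|^{-2}=\int_0^\infty\bP(|X(1)|\le t^{-1/2})\dd t=\int_0^\infty\bP(|X(t)|\le1)\dd t\le\pi\kappa .
\]

(ii) Let $O_t$ be the oscillation of $X$ on $[t,t+1]$. By shift invariance, $(|X(t)|,O_t)$ has the law of $(|X(-t)|,O_0)$. So by (L3) and (L2), for every $R$,
\[
\bE\,\big|\{t:|X(t)|\le R+O_t\}\big|=\bE\,\big|\{t:|X(-t)|\le R+O_0\}\big|\le\pi\kappa\,\bE(R+O_0)^2<\infty .
\]
If $|X(u)|\le R$, the set on the left contains $[u-1,u]$. Hence the set of such $u$ is almost surely bounded.

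(iii) Let $\chi\in C_c(\C)$ have integral zero, and put
\[
I(r,t)=r^{-2}\int_\R\chi\Big(\frac{X(u)-X(t)}r\Big)\dd u=\int_\R\chi\big((D_{r^2}\Sigma_tX)(v)\big)\dd v .
\]
By (L1), the law of $I(r,t)$ does not depend on $(r,t)$. By (L3), the image of Lebesgue measure under $X$ has a bounded density, and $X(t)$ is a Lebesgue point of this density for almost every $t$. For such $t$ we have $I(r,t)\to0$ as $r\to0$. By Fubini's theorem there is a fixed $t$ for which this convergence is almost sure. It follows that $I(1,0)=0$ almost surely.

Applying this to countably many $\chi$, we see that the density is a constant $\rho=\rho(X)\le\kappa$. It is positive because the measure is non-zero. This proves (iii) for $a=0$.

For general $a$ we must show that $\rho\circ W_a=\rho$ almost surely. We have $\rho\circ D_\lambda=\rho$. So \eqref{eq:WD} and (L1) give
\[
\bE|\rho\circ W_a-\rho|=\bE|\rho\circ W_{a/\lambda}-\rho|\qquad\text{for all }\lambda>0 .
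\]
The right side tends to $0$ as $\lambda\to\infty$, because a continuous measure-preserving flow acts strongly continuously on $L^1$.

(iv) Almost surely (iii) holds for all rational $a$. For $0\le\chi\in C_c(\C)$, Fatou's lemma extends the inequality $\int\chi(X_a(t))\dd t\le\rho\int\chi$ to all real $a$.
\end{proof}

\subsection{Absence of returns}\label{sec:noreturn}
By (i), (ii) and dilation invariance, each fixed curve $X_a$ almost surely avoids the origin at non-zero times. We need this for all $a$ at once.

\begin{lemma}[No returns along an arc]\label{lem:noreturn}
Almost surely, $X_a(t)\ne0$ for all $a\ge0$ and all $t\ne0$.
\end{lemma}

\begin{proof}
\noindent{\it Choice of parameters.}
Fix $\eps>0$. By Lemma~\ref{lem:filling}(ii) there is $L$ such that $X^{-1}(B(1))\subset[-L,L]$ with probability at least $1-\eps$.

For real $a$, write $X_a(t)=p_1(a,t)+ip_2(a,t)$ with $p_1,p_2$ real. The formula for $X_a$ shows that $p_1,p_2$ extend to entire functions of $a$, jointly continuous in $(a,t)$. Let $V$ be the maximum of $|\partial_ap_1|+|\partial_ap_2|$ over complex $|a|\le1$ and $|t|\le L$. Choose $0<\delta\le1/100$ so that $V\delta\le10^{-3}$ with probability at least $1-\eps$.

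Let $E$ be the set of $a\in[0,\delta]$ for which $X_a$ has occupation density $\rho$ and $X_a^{-1}(B(1))\subset[-L,L]$. Each $a$ belongs to $E$ with probability at least $1-\eps$. Hence $|E|\ge\delta/2$ with probability at least $1-2\eps$. So with probability at least $1-3\eps$, we have $V\delta\le10^{-3}$ and $|E|\ge\delta/2$, and Lemma~\ref{lem:filling}(iv) holds. Fix such a curve $X$.

\smallskip
\noindent{\it Analytic continuation.}
Let $\rho_a\le\rho$ be the density of the image under $X_a$ of Lebesgue measure on $[-L,L]$. For $a\in E$ we have $\rho_a=\rho$ on $B(1)$. For $w=w_1+iw_2\in B(1/2)$ and $\lambda>0$, define the entire function
\[
g(a)=\rho-\frac\lambda\pi\int_{-L}^L\exp\Big(-\lambda\big[(p_1(a,t)-w_1)^2+(p_2(a,t)-w_2)^2\big]\Big)\dd t .
\]
For real $a$,
\begin{equation}\label{eq:gauss}
g(a)=\int_\C(\rho-\rho_a(z))\,\frac\lambda\pi e^{-\lambda|z-w|^2}\dd z .
\end{equation}
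Thus $0\le g\le\kappa e^{-\lambda/4}$ on $E$. For $|a|\le100\delta$ we have $|\operatorname{Im}p_1|+|\operatorname{Im}p_2|\le100V\delta\le1/10$, and so $|g(a)|\le\kappa+\lambda Le^{\lambda/100}$. Lemma~\ref{lem:small} with $N=\lfloor\lambda/20\rfloor$ gives
\[
\sup_{[0,\delta]}|g|\le8^{\lambda/20}\kappa e^{-\lambda/4}+10^{1-\lambda/20}\big(\kappa+\lambda Le^{\lambda/100}\big).
\]
The right side tends to $0$ as $\lambda\to\infty$, since $(\log8)/20<1/4$ and $(\log10)/20>1/100$. By \eqref{eq:gauss}, for \emph{every} $a\in[0,\delta]$ we get $\rho_a=\rho$ almost everywhere on $B(1/2)$.

By Lemma~\ref{lem:filling}(iv), the curve $X_a$ then spends zero time in $B(1/2)$ outside $[-L,L]$. Since it is continuous, $X_a(t)\notin B(1/2)$ for all $a\in[0,\delta]$ and $|t|>L$.

\smallskip
\noindent{\it Rescaling.}
Apply this to $D_\lambda X$ and use \eqref{eq:WD}. With probability at least $1-3\eps$, we have $X_a(t)\ne0$ for all $a\in[0,\delta/\lambda]$ and $|t|>\lambda L$. Let $\lambda\downarrow0$ and then $\eps\to0$.
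\end{proof}

\subsection{Winding numbers}\label{sec:winding}

\begin{proof}[Proof of Proposition~\ref{prop:nolaw}]
For $t\ne0$, let $2\pi\wind(t)$ be the increment of a continuous argument of $a\mapsto X_a(t)$ over $[0,1]$. It is well defined by Lemma~\ref{lem:noreturn}. Since $\partial_aX_a(t)=2\pi i\int_0^tu\dd X_a(u)$,
\[
\wind(t)=\int_0^1\re\frac{\int_0^tu\dd X_a(u)}{X_a(t)}\dd a .
\]
By (L1), the law of the integrand does not depend on $a$. The variable $\int_0^1u\dd X/X(1)$ is integrable, by (L2), Lemma~\ref{lem:filling}(i) and the Cauchy--Schwarz inequality. Let $\beta$ be the expectation of its real part. Dilation invariance gives $\bE\wind(t)=\beta t$ for $t>0$.

For negative times, let $t>0$ and $X'=\Sigma_{-t}X$. Then
\[
\frac{\int_0^{-t}u\dd X(u)}{X(-t)}=\frac{\int_0^t(v-t)\dd X'(v)}{X'(t)}=\frac{\int_0^tv\dd X'(v)}{X'(t)}-t .
\]
The term $-t$ records the wrapping of the arc in the fibers during the time $t$. We conclude that
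\begin{equation}\label{eq:wind}
\bE\wind(t)=\beta t,\qquad\bE\wind(-t)=(\beta-1)t\qquad\text{for }t>0 .
\end{equation}

Let $2\pi\gamma(X)$ be the increment of the argument of $X$ over $[1,2]$. The function $(a,t)\mapsto X_a(t)$ has no zero on $[0,1]\times[1,2]$, so
\[
\wind(2)-\wind(1)=\gamma(W_1X)-\gamma(X).
\]
The two variables on the right have the same law, and their difference is integrable. Truncating both and using dominated convergence, we see that the difference has mean zero. By \eqref{eq:wind}, $\beta=0$. The same argument on $[0,1]\times[-2,-1]$ gives $\beta=1$. This is a contradiction.
\end{proof}

\section{Tools for ergodicity}\label{sec:tools}

In this section and in \S\ref{sec:simultaneous} we assume only that $f\in L^1$. Our goal is the following result.

\begin{proposition}[Dichotomy]\label{prop:dichotomy}
Let $f\in L^1(\Omega,\mu)$. For almost every $\theta$ such that $F_\theta$ is conservative, $F_\theta$ is either measurably trivial or ergodic.
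\end{proposition}

Let $\Theta$ be the set of $\theta$ such that $T_\theta$ is ergodic, \eqref{eq:GH} holds for all $R$, and $F_\theta$ is conservative but not ergodic. We check in \S\ref{sec:invariant} that $\Theta$ is measurable. By Lemma~\ref{lem:GH} it suffices to prove that $|\Theta|=0$. We assume that $|\Theta|>0$, and $\PP$ now refers to this set.

In \S\ref{sec:invariant} we encode the invariant functions of $F$ in an equivariant map. In \S\ref{sec:flat} we use this map to show that returns are flat. In \S\ref{sec:entropy} we deduce that the walk visits few places.

\subsection{Invariant functions}\label{sec:invariant}
Fix a positive probability density $p$ on $\C$, and a countable algebra $(E_j)$ generating the Borel sets of $\Omega\times\T\times\C$. Regard $p$ and $\one_{E_j}$ as functions on $M\times\C$, and set
\[
\Psi_j=\limsup_{n\to\infty}\frac{\sum_{k<n}(p\one_{E_j})\circ F^k}{\sum_{k<n}p\circ F^k}.
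\]
These are Borel functions with values in $[0,1]$. Suppose $F_\theta$ is conservative. By Hopf's ratio ergodic theorem \cite[\S2.2]{Aa}, the restriction of $\Psi_j$ to the fiber over $\theta$ is the conditional expectation of $\one_{E_j}$ on the invariant sets, for the measure $p\dd\mu\dd y\dd z$. So $F_\theta$ is ergodic exactly when every $\Psi_j$ is almost everywhere constant on that fiber. In particular, $\Theta$ is measurable.

The group $\mathrm{SE}(2)$ acts on $M\times\C$ by the maps $(x,z)\mapsto(Z_tx,e(t)z+w)$. This action commutes with $F$, and it is simply transitive in the coordinates $(y,z)$. Convolve the $\Psi_j$ with a sequence of continuous, compactly supported approximate identities on this group. We obtain countably many bounded Borel functions $\Phi_i$ with the following properties:
\begin{itemize}
\item each $\Phi_i$ is continuous in $(y,z)$;
\item for almost every $(\omega,\theta)\in\Omega\times\Theta$, we have $\Phi_i\circ F=\Phi_i$ for all $i$ and all $(y,z)$;
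\item for each $\theta\in\Theta$, some $\Phi_i$ is not almost everywhere constant on the fiber over $\theta$.
\end{itemize}

Let $\mathscr Y=C(\T\times\C)^\N$, a Polish space for locally uniform convergence. The group $\C$ acts continuously on $\mathscr Y$ by $(\tau_wG)_i(t,z)=G_i(t,z+w)$. Define a Borel map $\Pi\colon M\to\mathscr Y$ by
\[
\Pi(x)_i(t,z)=\Phi_i(Z_tx,e(t)z).
\]
For $(\omega,\theta)$ in a conull subset of $\Omega\times\Theta$, and for all $y$, $n$ and $s$,
\begin{equation}\label{eq:equiv}
\tau_{S_n(x)}\Pi(T^nx)=\Pi(x),\qquad\Pi(Z_sx)_i(t,z)=\Pi(x)_i(t+s,e(-s)z).
\end{equation}

\begin{lemma}[Trivial stabilizers]\label{lem:stab}
For $\PP$-almost every $x$, the closed subgroup $\Stab(x)=\{w\in\C:\tau_w\Pi(x)=\Pi(x)\}$ is $\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv}, $\Stab(Tx)=\Stab(x)$ and $\Stab(Z_sx)=e(s)\Stab(x)$. For each closed disc, the set of $x$ for which $\Stab(x)$ meets the disc is Borel and invariant. By ergodicity of $T_\theta$, the group $\Stab(x)$ is therefore $m_\theta$-almost everywhere constant, for almost every $\theta\in\Theta$.

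The constant value is invariant under rotations, so it is $\{0\}$ or $\C$. In the second case every $\Phi_i$ is independent of $z$ on the fiber over $\theta$. It is then $T_\theta$-invariant, hence constant, which is excluded.
\end{proof}

\subsection{Flat returns}\label{sec:flat}
Given $K\subset M$ and $x\in M$, we call a pair of integers $s<t$ a \emph{$K$-return} of length $t-s$ if
\[
T^sx\in K,\qquad T^tx\in K,\qquad|S_{s,t}(x)|\le1 .
\]
Its \emph{height} is
\[
H_{s,t}=1+\sup_{a\in\C,\ |a|\le1}\Big|\sum_{k=s}^{t-1}e\Big(a\,\frac{k-s}{t-s}\Big)\varphi_k(x)\Big| .
\]

\begin{lemma}[Flatness]\label{lem:flat}
For every $N\ge1$ and $\eps>0$ there are a set $K$ with $\PP(K)\ge1-\eps$ and a constant $C$ such that:
\begin{enumerate}
\item[(i)] $\sum_{|k|\le n}|\varphi_k(x)|\le Cn$ for all $x\in K$ and $n\ge1$;
\item[(ii)] for every $K$-return $(s,t)$ of every point $x$, and for $0\le j\le N$,
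\[
\Big|\sum_{k=s}^{t-1}\Big(\frac{k-s}{t-s}\Big)^j\varphi_k(x)\Big|\le CH_{s,t}^{j/N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\Omega$ a Polish metric compatible with its Borel structure, and give $M$ the sum metric $d$. By Lusin's theorem, \eqref{eq:equiv} and Lemma~\ref{lem:stab}, there is a compact set $K_0\subset\Omega\times\Theta$ such that $K_1=K_0\times\T$ has the following properties: $\PP(K_1)\ge1-\eps/2$; the map $\Pi$ is continuous on $K_1$; and every $x\in K_1$ satisfies \eqref{eq:equiv} and $\Stab(x)=\{0\}$.

We claim that there is $r_1>0$ with the following property. Suppose that $x,x',T^nx,T^nx'\in K_1$, that $d(x,x')\le r_1$ and $d(T^nx,T^nx')\le r_1$, and that $|S_n(x)|\le1$. Then
\begin{equation}\label{eq:gap}
|S_n(x')-S_n(x)|\notin[\tfrac12,1].
\end{equation}
If not, take counterexamples with $r_1\to0$. By compactness we may assume that $x$ and $x'$ converge to a point $x_*$, and that $T^nx$ and $T^nx'$ converge to a point $x_{**}$. We may also assume that $S_n(x)\to v$ and $S_n(x')\to v+w$, with $\frac12\le|w|\le1$. By \eqref{eq:equiv},
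\[
\tau_v\Pi(x_{**})=\Pi(x_*)=\tau_{v+w}\Pi(x_{**}).
\]
So $w\in\Stab(x_{**})$, which is impossible. This proves the claim.

By the maximal ergodic theorem and the Lebesgue density theorem in the variable $\theta$, there are $0<r_0\le\min(r_1,1)/2$ and $K\subset K_1$ with $\PP(K)\ge1-\eps$ such that (i) holds and
\begin{equation}\label{eq:density}
\big|\{\delta\in[0,r]:Y_\delta x\notin K_1\}\big|\le\frac r{14N^2}\qquad\text{for all }x\in K,\ 0<r\le r_0 .
\end{equation}

To prove (ii), we may replace $x$ by $T^sx$ and assume that $(s,t)=(0,n)$. The case $j=0$ is clear. We push the arc $x'=Y_{a/n}x$, with $0\le a\le r\le r_0$, by $T^n$. By \eqref{eq:heis},
\[
T^nx'=Z_aY_{a/n}T^nx,\qquad g(a):=S_n(x')-S_n(x)=\sum_{k=0}^{n-1}\big(e(ak/n)-1\big)\varphi_k(x).
\]
Thus $x'$ is within $r_1$ of $x$, and $T^nx'$ is within $r_1$ of $T^nx$. The set $K_1$ is invariant under $Z_a$. So \eqref{eq:density}, applied at $x$ and at $T^nx$, shows that $x'$ and $T^nx'$ both lie in $K_1$ for all $a\in[0,r]$ outside a set of measure $r/(7N^2)$.

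By \eqref{eq:gap}, the function $g$ satisfies the hypotheses of Lemma~\ref{lem:annulus} with $H=H_{0,n}$. Since $g^{(j)}(0)=(2\pi i)^j\sum_{k<n}(k/n)^j\varphi_k(x)$, this gives (ii).
\end{proof}

\subsection{Entropy of the range}\label{sec:entropy}
Tile $\C$ by half-open squares of side $1/2$, called \emph{cells}. We translate the tiling by a random vector that is uniform in one square and independent of $x$. From now on $\PP$ and $\EE$ include this randomness. Two points in the same cell are at distance less than $1$.

For a finite interval $I\subset\Z$, let $\nu_I$ be the distribution of the cell containing $S_k(x)$ when $k$ is uniform in $I$. Let $\mathcal E(n)$ be the expected Shannon entropy of $\nu_{[0,n)}$. Because $\PP$ is $T$-invariant and the tiling is randomly translated, the expected entropy of $\nu_I$ equals $\mathcal E(n)$ for every interval $I$ of $n$ integers.

\begin{lemma}[Sublogarithmic entropy]\label{lem:entropy}
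We have $\mathcal E(2^p)/p\to0$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and an integer $\ell\ge20$, and put $\eta=1/\ell$. Let $K$ be given by Lemma~\ref{lem:flat} with $N=2\ell^2$. Constants in this proof may depend on $\ell$ and $K$.

Consider a $K$-return $(s,t)$ with length in $[n,2n)$. By Lemma~\ref{lem:flat}(i), its height is $O(n)$. So by Lemma~\ref{lem:flat}(ii),
\begin{equation}\label{eq:flat}
\Big|\sum_{k=s}^{t-1}\Big(\frac{k-s}{t-s}\Big)^j\varphi_k\Big|\le Cn^\eta\qquad\text{for }0\le j\le2\ell-1 .
\end{equation}

\smallskip
\noindent{\it Nearby returns start at nearby points.}
Let $(s,t)$ and $(s',t')$ be $K$-returns with lengths in $[n,2n)$, and suppose that $|s-s'|\le n^{1-\eta}$ and $|t-t'|\le n^{1-\eta}$. We claim that
\begin{equation}\label{eq:nearby}
|S_{s,s'}|\le Cn^\eta .
\end{equation}
Let $P$ be the polynomial of degree at most $2\ell-1$ such that $P-1$ vanishes to order $\ell$ at $0$ and $P$ vanishes to order $\ell$ at $1$. Put $q(k)=P\big((k-s)/(t-s)\big)$. This is also a polynomial in $(k-s')/(t'-s')$ with bounded coefficients. By \eqref{eq:flat}, the sums of $q(k)\varphi_k$ over $[s,t)$ and over $[s',t')$ are both $O(n^\eta)$.

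The difference of these two sums consists of the terms between $s$ and $s'$, where $q=1+O(1/n)$, and the terms between $t$ and $t'$, where $q=O(1/n)$. By Lemma~\ref{lem:flat}(i) at $T^sx$ and $T^tx$, the difference equals $S_{s,s'}+O(1)$. This proves \eqref{eq:nearby}.

\smallskip
\noindent{\it Returns start in few cells.}
Let $A_n$ be the set of $x$ that have a $K$-return $(0,k)$ with $k\in[n,2n)$. Let $I$ be an interval of at most $n^{1-\eta}$ integers. For each $s\in I$ with $T^sx\in A_n$, choose a $K$-return $(s,t)$ with length in $[n,2n)$. The times $t$ can be sorted into $O(n^\eta)$ groups of diameter at most $n^{1-\eta}$. Applying \eqref{eq:nearby} within each group, we find that
\begin{equation}\label{eq:cells}
\{S_s(x):s\in I,\ T^sx\in A_n\}\ \text{ meets at most }Cn^{3\eta}\text{ cells}.
\end{equation}

\smallskip
\noindent{\it Returns are frequent.}
Let $B_n$ be the set of $x\in A_n$ that have no $K$-return $(0,k)$ with $n^{1/3}\le k\le n^{1/2}$. Take $I=[0,\lfloor n^{1/2}\rfloor)$. Suppose $s<s'$ lie in $I$, that $T^sx,T^{s'}x\in B_n$, and that $S_s$ and $S_{s'}$ lie in the same cell. Then $(s,s')$ is a $K$-return, so $s'-s<n^{1/3}$.

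By \eqref{eq:cells}, at most $Cn^{3\eta+1/3}$ times $s\in I$ therefore satisfy $T^sx\in B_n$. Taking expectations gives
\[
\PP(B_n)\le Cn^{3\eta-1/6}.
\]
This is summable over dyadic $n$, since $3\eta<1/6$. By the Borel--Cantelli lemma, almost every $x\in K$ has the following property: whenever $k$ is large and $(0,k)$ is a $K$-return, there is a $K$-return $(0,k')$ with $k^{1/4}\le k'\le k^{1/2}$.

Conservativity, applied to the set $K\times B(1/2)$, shows that almost every $x\in K$ has infinitely many $K$-returns $(0,k)$. Let $n$ be large and let $k$ be the least return time with $k\ge n$. Then $k\le n^4$, since otherwise the property above would give a return time in $(n,k)$. Taking $n=4^p$, we conclude that
\[
A^*_p=\bigcup_{j=2p}^{8p}A_{2^j}\qquad\text{satisfies}\qquad\liminf_{p\to\infty}\PP(A^*_p)\ge\PP(K)\ge1-\eps .
\]

\smallskip
\noindent{\it The entropy bound.}
Take $I=[0,2^p)$. By \eqref{eq:cells}, the points $S_s$ with $s\in I$ and $T^sx\in A_p^*$ occupy at most $Cp\,2^{24\eta p}$ cells. The remaining times occupy at most $2^p$ cells, and their expected proportion in $I$ is at most $\eps+o(1)$. Conditioning on which kind of time is chosen, we get
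\[
\mathcal E(2^p)\le\log2+\log\big(Cp\,2^{24\eta p}\big)+(\eps+o(1))\log2^p .
\]
The left side does not depend on $\eta$ or $\eps$, and both can be taken arbitrarily small.
\end{proof}

\begin{corollary}[Matching of distant blocks]\label{cor:matching}
Let $\Lambda\ge2$ be a power of $2$, and put $I=[0,n)$ and $J=[(\Lambda-1)n,\Lambda n)$. Then $\EE\|\nu_I-\nu_J\|_1\to0$ along some sequence $n\to\infty$.
\end{corollary}

\begin{proof}
The distribution $\nu=\nu_{[0,\Lambda n)}$ is the average of the distributions $\nu_i=\nu_{[in,(i+1)n)}$, for $0\le i<\Lambda$. Let $D$ denote relative entropy. By Pinsker's inequality $D(\nu_i\|\nu)\ge\frac12\|\nu_i-\nu\|_1^2$, we have
\[
\mathcal E(\Lambda n)-\mathcal E(n)=\frac1\Lambda\sum_i\EE\,D(\nu_i\|\nu)\ge\frac1{2\Lambda}\sum_i\EE\|\nu_i-\nu\|_1^2 .
\]
By Lemma~\ref{lem:entropy}, the left side tends to $0$ along a subsequence of the powers of $\Lambda$.
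\end{proof}

\section{Proof of the dichotomy}\label{sec:proof}

In \S\ref{sec:simultaneous} we use the matching of Corollary~\ref{cor:matching} to find returns that cannot all be flat. The main results are then assembled in \S\ref{sec:final}.

\subsection{Shearing at simultaneous returns}\label{sec:simultaneous}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
We keep the notation of Section~\ref{sec:tools} and the assumption $|\Theta|>0$.

\smallskip
\noindent{\it Choice of parameters.}
Let $\eps=1/40$, and let $\Gamma$ be given by Lemma~\ref{lem:typical} for $\eps|\Theta|$. Call a pair of integers $s<t$, taken in either order, \emph{regular} for $x$ if
\begin{equation}\label{eq:regular}
\Big|\sum_{k=s}^{t-1}e((k-s)\delta)\varphi_k(x)\Big|\le\Gamma|S_{s,t}(x)|\qquad\text{for all complex }|\delta|\le\frac2{t-s}.
\end{equation}
A pair of equal integers is regular by convention. By \eqref{eq:coeff} and Lemma~\ref{lem:typical}, each fixed pair is regular with probability at least $1-\eps$.

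Fix a power of two $\Lambda\ge4(1+\Gamma)$. Let $K$ be given by Lemma~\ref{lem:flat} for $\eps$ and $N=2$. Let $n$ run through the sequence of Corollary~\ref{cor:matching}, with the blocks $I$ and $J$ defined there. No constant below depends on $n$.

\smallskip
\noindent{\it Estimates for regular pairs.}
For $0\le s\le t\le\Lambda n$ put
\[
U_{s,t}(\delta)=\sum_{k=s}^{t-1}e(k\delta)\varphi_k,\qquad G_{s,t}=\sum_{k=s}^{t-1}\frac k{\Lambda n}\,\varphi_k ,
\]
and extend both antisymmetrically in $(s,t)$. They are additive under concatenation of intervals. For a regular pair, \eqref{eq:regular} gives
\begin{equation}\label{eq:U}
|U_{s,t}(\delta)|\le e^{4\pi}\Gamma|S_{s,t}|\qquad\text{for }|\delta|\le\frac2{\Lambda n}.
\end{equation}
For a regular pair $s<t$, Cauchy's estimate also gives $|\sum_{k=s}^{t-1}(k-s)\varphi_k|\le\Gamma(t-s)|S_{s,t}|$. Since $(1+\Gamma)/\Lambda\le1/4$, it follows that
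\begin{equation}\label{eq:G}
\begin{aligned}
|G_{s,s'}|&\le\tfrac14|S_{s,s'}|&&\text{for regular pairs }s,s'\in I,\\
|G_{t,t'}-S_{t,t'}|&\le\tfrac14|S_{t,t'}|&&\text{for regular pairs }t,t'\in J .
\end{aligned}
\end{equation}

\smallskip
\noindent{\it Three simultaneous returns.}
Given $x$ and the tiling, consider the bijections $b\colon I\to J$ that maximize the number of $s$ for which $S_s$ and $S_{b(s)}$ lie in the same cell. Take the first one in a fixed ordering. The proportion of $s$ for which the two cells differ is $\frac12\|\nu_I-\nu_J\|_1$.

Let $s_1,s_2,s_3$ be uniform in $I$, independent of each other and of $x$ and the tiling. Put $t_i=b(s_i)$. Let $\mathcal G$ be the event that:
\begin{itemize}
\item[(a)] $S_{s_i}$ and $S_{t_i}$ lie in the same cell, for $i=1,2,3$;
\item[(b)] the six points $T^{s_i}x$ and $T^{t_i}x$ lie in $K$;
\item[(c)] the twelve pairs $\{s_i,s_j\}$, $\{t_i,t_j\}$ and $\{s_i,t_j\}$ with $i\ne j$ are regular.
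\end{itemize}
Conditionally on $x$ and the tiling, each time in (b) is uniform in $I$ or in $J$. Each pair in (c) is uniform in $I\times I$, $J\times J$ or $I\times J$. So each of these eighteen conditions fails with probability at most $\eps$. By Corollary~\ref{cor:matching}, for large $n$,
\begin{equation}\label{eq:event}
\PP(\mathcal G)\ge1-18\eps-o(1)>\tfrac12 .
\end{equation}

\smallskip
\noindent{\it Upper bound on the shearing.}
Assume that $\mathcal G$ holds, and put $\Delta=\max_{i,j}|S_{s_i,s_j}|$. Each $(s_i,t_i)$ is a $K$-return, and the six points $S_{s_i},S_{t_i}$ have diameter at most $\Delta+2$. If $\{i,j,l\}=\{1,2,3\}$, then
\[
U_{s_i,t_i}=U_{s_i,s_j}+U_{s_j,t_l}+U_{t_l,t_i},
\]
and the three pairs on the right are regular. Since $t_i-s_i\ge\Lambda n/2$, the bound \eqref{eq:U} gives $H_{s_i,t_i}\le C(\Delta+2)$. Lemma~\ref{lem:flat}(ii) for the first moment, together with $|S_{s_i,t_i}|\le1$, now gives
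\begin{equation}\label{eq:upper}
|G_{s_i,t_i}|\le C(\Delta+2)^{1/2}\qquad\text{for }i=1,2,3 .
\end{equation}

\smallskip
\noindent{\it Lower bound on the shearing.}
Choose $i\ne j$ with $|S_{s_i,s_j}|=\Delta$. Then $|S_{t_i,t_j}|\ge\Delta-2$. By additivity and \eqref{eq:G},
\[
|G_{s_j,t_j}-G_{s_i,t_i}|=|G_{t_i,t_j}-G_{s_i,s_j}|\ge\tfrac34(\Delta-2)-\tfrac14\Delta=\tfrac12(\Delta-3).
\]
Comparing this with \eqref{eq:upper}, we find that $\Delta\le R$ on $\mathcal G$, for a constant $R$ independent of $n$. On the other hand, by \eqref{eq:GH} and dominated convergence in $\theta$,
\[
\PP(\Delta\le R)\le\PP(|S_{s_1,s_2}|\le R)\le\frac2n\sum_{k=0}^{n-1}\PP(|S_k|\le R)\longrightarrow0 .
\]
This contradicts \eqref{eq:event}. Hence $|\Theta|=0$.
\end{proof}

\subsection{Final arguments}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:limit} and~\ref{prop:nolaw}, $F_\theta$ is conservative for almost every $\theta$. The rest is Proposition~\ref{prop:dichotomy}.
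\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
For an ergodic sequence, the first statement follows from Theorem~\ref{thm:main} and \S\ref{sec:basic}, since $S_n$ is $e(y)$ times the sum \eqref{eq:walk}. For a general sequence, apply this to almost every ergodic component and use Fubini's theorem.

If $F_\theta$ is conservative and ergodic, almost every forward orbit enters every set $\Omega\times\T\times B$, where $B$ ranges over a countable base of discs in $\C$. So the sums \eqref{eq:walk} are almost surely dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Let $\Theta_0$ be the set of $\theta$ for which $F_\theta$ is not ergodic. It is measurable by Theorem~\ref{thm:main} and \S\ref{sec:invariant}. For almost every $\theta\in\Theta_0$, equation \eqref{eq:trivial} has a solution $u$, and then $|S_n|\le|u|+|u\circ\sigma^n|$.

So $|S_n|^2/n\to0$ in measure on $\{\theta\in\Theta_0\}$. By uniform integrability, the convergence holds in $L^1$ along the given sequence. Fatou's lemma in $\theta$ gives $\int_{\Theta_0}d_f=0$.
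\end{proof}

\section{Appendix A: Proofs of Lemmas~\ref{lem:small} and~\ref{lem:annulus}}

In both proofs, $g_N$ is the Taylor polynomial of $g$ of degree $N$ at $0$. The inequalities of Markov and Remez hold for complex coefficients, as one sees by applying them to $\re(\zeta p)$ with $|\zeta|=1$.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By Cauchy's estimates, $|g-g_N|\le100^{-N}H/99$ on $[0,\delta]$. The Remez inequality gives $\sup_{[0,\delta]}|g_N|\le8^N(\eta+100^{-N}H/99)$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:annulus}]
Put $r_1=r_0(10H)^{-1/N}\le1/2$. By Cauchy's estimates, $|g-g_N|\le Hr_1^N\le1/10$ on $[0,r_1]$.

Suppose that $|g_N|$ reaches $9/10$ on $[0,r_1]$, and let $r>0$ be the first point where it does. Markov's inequality gives $|g_N'|\le\frac9{10}\cdot2N^2/r$ on $[0,r]$. So $\frac6{10}\le|g_N|\le\frac9{10}$ on $[r-r/(6N^2),r]$. On this interval $\frac12\le|g|\le1$, contrary to the hypothesis.

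Hence $|g_N|\le1$ on $[0,r_1]$. All norms on the space of polynomials of degree at most $N$ are equivalent, so $|g^{(j)}(0)|\le C_Nr_1^{-j}$ for $j\le N$.
\end{proof}

\section{Appendix B: Proof of Lemma~\ref{lem:typical}}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
We may assume that $p\ne0$. Write $p(\theta)=Q(e(\theta))$, where $Q$ is a polynomial with zeros $\zeta_1,\dots,\zeta_d$ and $d<n$. Let $z=e(\theta)$ with $Q(z)\ne0$, and let $z'=e(\theta+\delta)$ with $|\delta|\le2/n$. Then $|z'-z|\le C/n$. The inequality $\log|1+w|\le\re w+|w|^2/2$ gives
\begin{equation}\label{eq:log}
\log\frac{|Q(z')|}{|Q(z)|}\le\frac Cn\Big|\sum_j\frac z{z-\zeta_j}\Big|+\frac C{n^2}\sum_j\frac1{|z-\zeta_j|^2}.
\end{equation}
Let $\lambda\ge1$. We bound each sum outside a small set of $\theta$.

For $|z|=1$, the term $z/(z-\zeta)$ equals $1-(1-z/\zeta)^{-1}$ if $|\zeta|\ge1$. It is the complex conjugate of $(1-\bar\zeta z)^{-1}$ if $|\zeta|<1$. So the first sum has modulus at most $n+|h_1(z)|+|h_2(z)|$, where each $h_i$ is a sum of at most $n$ functions $(1-wz)^{-1}$ with $|w|\le1$.

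A non-empty sum $h$ of this kind is holomorphic in the unit disc, has positive real part, and satisfies $0<h(0)\le n$. Therefore $|h|^{1/2}\le\sqrt2\,\re h^{1/2}$. The mean value property and Fatou's lemma give
\[
\int_\T|h(e(\theta))|^{1/2}\dd\theta\le\sqrt{2n}.
\]
Thus the first sum has modulus at most $3\lambda n$ outside a set of measure $C\lambda^{-1/2}$.

For the second sum, write $\zeta_j=|\zeta_j|e(\theta_j)$, so that $|z-\zeta_j|\ge\operatorname{dist}(\theta,\theta_j)$. Apply the Hardy--Littlewood weak-type inequality to the counting measure of the points $\theta_j$. Outside a set of measure $C/\lambda$, every interval $[\theta-r,\theta+r]$ contains at most $\lambda nr$ of these points. The $k$-th closest one is then at distance at least $k/(\lambda n)$ from $\theta$. So the second sum is at most $C\lambda^2n^2$.

Hence the right side of \eqref{eq:log} is at most $C\lambda^2$ outside a set of measure $C\lambda^{-1/2}$. Choosing $\lambda$ large in terms of $\eps$ completes the proof.
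\end{proof}

\end{document}
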